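\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{T:lc}}
\newtheorem*{thmB}{Theorem \ref{T:all}}
\newtheorem*{thmC}{Theorem \ref{T:ex}}
\newtheorem*{thmD}{Theorem \ref{T:bd}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Ae}{\operatorname{AE}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\UU}{\mathcal U}

\begin{document}

\title[Stone-\v{C}ech coronas and perfect maps]{Extension dimension of Stone-\v{C}ech coronas and admissible perfect maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stone-\v{C}ech corona, absolute extensor, perfect map, $Z_\tau$-set, $C^*$-embedding}
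\subjclass[2020]{Primary: 54C20, 54D40; Secondary: 54C45, 54F45}

\begin{abstract}
Chigogidze described the extension dimension of $\beta X\setminus X$ by means of proper maps, for locally compact spaces $X$ whose regular closed subsets are $C^*$-embedded. We extend his theorem to all locally compact spaces and all complexes, and give a version without local compactness. To this end we extend perfect maps from arbitrary closed sets, subject to an obvious necessary condition. We prove in ZFC that $C^*$-embedded sets alone do not suffice: the original formulation fails without its hypothesis for every uncountable cardinal and every non-contractible complex, and no other testing space repairs it. In fact, every non-empty metrizable compactum is the corona of a locally compact space in which only the closed sets with compact boundary are $C^*$-embedded.
\end{abstract}

\maketitle

\section{Introduction}

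Let $X^*=\beta X\setminus X$ be the Stone-\v{C}ech corona of a Tychonov space $X$. As usual, $L\in\Ae(Z)$ means that maps from closed subsets of $Z$ into $L$ extend over $Z$. This paper is concerned with the following problem:
\begin{itemize}
\item[(A)] Express the relation $L\in\Ae(X^*)$ as an extension property of $X$.
\end{itemize}

For spheres this is a question about the covering dimension of the corona, which has a long history (see \cite{smirnov}, \cite{an}). For metrizable $X$ see also \cite[Theorem 4.11]{chiex}, where $X$ is locally compact and $L$ is finitely dominated, and \cite{baladze}, which treats cohomological dimensions. The result closest to ours is due to Chigogidze. Following him, write $Y\in\Ae_p(X)$ if every perfect map into $Y$ from a closed $C^*$-embedded subset of $X$ has a perfect extension over $X$. He proved in \cite[Theorem 4.1]{chi} that
\begin{equation}\label{E:chi}
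L\in\Ae(X^*)\iff I^\tau\setminus L\in\Ae_p(X)
\end{equation}
under the following assumptions: $X$ is locally compact and is a union of at most $\tau$ compact sets, all regular closed subsets of $X$ are $C^*$-embedded, and $L$ is a compact ANR lying in $I^\tau$ as a $Z_\tau$-set. Proper extensors were studied further by Valov \cite{valov}, for Lindel\"of spaces.

We remove the assumption on regular closed sets and the compactness of $L$. Call a map $f\colon A\to Y$, where $A$ is closed in $X$, \emph{admissible} if $g\circ f$ extends over $X$ for every bounded map $g\colon Y\to\mathbb R$. Only admissible maps can have extensions, and all maps are admissible when $A$ is $C^*$-embedded. Write $Y\in\Ae_p^*(X)$ if all admissible perfect maps into $Y$ have perfect extensions.

\begin{thmA}
Let $\tau\ge\omega$ and let $L\subset I^\tau$ be a neighborhood extensor for compact spaces whose closure is a $Z_\tau$-set. For every locally compact space $X$ the following are equivalent:
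\begin{itemize}
\item[(a)] $X$ is a union of at most $\tau$ compact sets and $L\in\Ae(X^*)$;
\item[(b)] $I^\tau\setminus L\in\Ae^*_p(X)$.
\end{itemize}
If the regular closed subsets of $X$ are $C^*$-embedded, then $\Ae_p^*$ may be replaced by $\Ae_p$.
\end{thmA}

This contains \eqref{E:chi}. It applies to every CW complex, and so describes the cohomological dimension of $X^*$ as well. Its proof follows the scheme of \cite{chi}. Local compactness can also be dropped, provided that $I^\tau\setminus L$ is replaced by another testing space $Y_\tau(P)$, defined explicitly in Subsection \ref{SS:all}.

\begin{thmB}
Let $P$ be a non-empty locally compact separable metrizable ANR and let $\tau>\omega$. For every Tychonov space $X$ with $|\beta X|\le\tau$ the following are equivalent:
\begin{itemize}
\item[(a)] $X^*$ is Lindel\"of and $P\in\Ae(X^*)$;
\item[(b)] $Y_\tau(P)\in\Ae_p^*(X)$.
\end{itemize}
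\end{thmB}

Here $P$ may have the homotopy type of any countable complex. By \cite{hi}, $X^*$ is Lindel\"of exactly when $X$ is of countable type, which covers all metrizable and all \v{C}ech-complete spaces.

It is natural to ask whether admissible maps are really needed, that is, whether the assumption on regular closed sets can simply be deleted from Chigogidze's theorem. For $\tau=\omega$ it can, since $X$ is then normal. Most of our work goes into showing that for $\tau>\omega$ it cannot.

\begin{thmC}
There is a locally compact, countably compact space $X$, covered by $\omega_1$ compact sets, such that $X^*$ is the Hilbert cube and $I^\tau\setminus L\in\Ae_p(X)$ for every $\tau>\omega$ and every non-empty $L\subset I^\tau$ whose closure is a $Z_\tau$-set.
\end{thmC}

Thus one space violates \eqref{E:chi} for all uncountable $\tau$ and all non-contractible complexes. A variant of it shows that \cite[Theorem 4.4]{chi} needs a correction (Corollary \ref{C:44}). A different construction gives spaces with the smallest possible supply of closed $C^*$-embedded sets.

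\begin{thmD}
Every non-empty metrizable compactum $K$ is the corona of a zero-dimensional locally compact space $X$ of weight at most $\cc$ in which a closed set is $C^*$-embedded if and only if its boundary is compact.
\end{thmD}

It follows that, for a non-contractible complex $L$, no space whatsoever can take the place of $I^\tau\setminus L$ in \eqref{E:chi} for all locally compact spaces of weight at most $\cc$ (Corollary \ref{C:none}).

Sections \ref{S:pre} and \ref{S:rep} contain background material and the mapping replacement that we need. The two characterizations are proved in Section \ref{S:corona}. Theorems \ref{T:ex} and \ref{T:bd} occupy Sections \ref{S:ex} and \ref{S:bd}, which are independent of each other. All proofs are carried out in ZFC.

\section{Preliminaries}\label{S:pre}

Spaces are Tychonov, maps are continuous, $I=[0,1]$ and $\cc=2^\omega$. By $k(X)$ we denote the least number of compact sets covering $X$. For $A\subset\beta X$, the closure of $A$ in $\beta X$ is $\overline A$. The \emph{trace} of a closed set $A\subset X$ is $\tr A=\overline A\cap X^*$. A map $A\to Y$ is admissible if and only if it extends to a map $\overline A\to\beta Y$.

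We use the following standard facts.
\begin{itemize}
\item[(F1)] Let $F\colon C\to M$ be a map of compact spaces, $A$ a dense subset of $C$, and $F(A)\subset Y\subset M$. Then $F|A\colon A\to Y$ is perfect if and only if $F^{-1}(Y)=A$ (see \cite[Section 3.7]{eng}).
\item[(F2)] If $Y$ is a $G_\delta$-dense subspace of a product $M$ of metrizable compacta, then $\beta Y=M$. Indeed, a real-valued map on $Y$ factors continuously through the projection to a countable subproduct \cite[0.2.3]{arh}, and $Y$ projects onto that subproduct.
\item[(F3)] If $E$ is pseudocompact and $C$ is compact, then $E\times C$ is pseudocompact and $\beta(E\times C)=\beta E\times C$ \cite{glick}.
\item[(F4)] Metrizable ANRs and CW complexes are neighborhood extensors for compact spaces. Separable completely metrizable ANRs are neighborhood extensors for normal spaces, so the Homotopy Extension Theorem holds for maps of Lindel\"of spaces into them (see \cite{hu}).
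\end{itemize}

The next lemma is also standard.

\begin{lem}\label{L:lind}
Let $R$ be a Lindel\"of subspace of a compact space $C$ and let $g\colon R\to P$ be a map into a metrizable ANR. Then there are a cozero set $V\supset R$ of $C$ and a map $g'\colon V\to P$ with $g'|R$ homotopic to $g$.
\end{lem}

\begin{proof}
Regard $P$ as a retract of an open subset $N$ of a normed space, and let $d\colon P\to(0,1]$ be a map such that the open $d(y)$-ball about $y$ lies in $N$. Cover $R$ by countably many cozero sets $V_k$ of $C$, with points $x_k\in R$ such that $\|g(x)-g(x_k)\|<d(g(x))$ on $V_k\cap R$. Take a locally finite partition of unity $(\lambda_k)$ on $\bigcup V_k$ subordinate to this cover, and put $G=\sum\lambda_kg(x_k)$. For $x\in R$ the segment from $g(x)$ to $G(x)$ lies in $N$. Let $V=G^{-1}(N)$ and compose $G$ with the retraction.
\end{proof}

\section{$Z_\tau$-sets and mapping replacement}\label{S:rep}

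For $\tau>\omega$, a closed set $Z\subset I^\tau$ is a $Z_\tau$-set if for every $S\subset\tau$ with $|S|<\tau$ there is a map $I^\tau\to I^\tau\setminus Z$ preserving the coordinates in $S$ (see \cite[Section 3.2]{chi}). A $Z_\omega$-set is an ordinary $Z$-set, that is, a closed set $Z$ for which there is a homotopy $H\colon I^\omega\times I\to I^\omega$ with $H_0=\operatorname{id}$ and $H_t(I^\omega)\cap Z=\emptyset$ for $t>0$. Since $I^\tau\times\{0\}$ is a $Z_\tau$-set in $I^\tau\times I^\tau$, every space of weight at most $\tau$ has a copy in $I^\tau$ whose closure is a $Z_\tau$-set.

The following is \cite[Proposition 3.9]{chi}. We include a short proof.

\begin{lem}\label{L:rep}
Let $Z$ be a $Z_\tau$-set in $I^\tau$, and let $B$ be a closed subset of a compact space $C$ with $k(C\setminus B)\le\tau$. For every map $G\colon C\to I^\tau$ there is a map $F\colon C\to I^\tau$ with $F|B=G|B$ and $F(C\setminus B)\cap Z=\emptyset$.
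\end{lem}

\begin{proof}
If $\tau=\omega$, put $F(x)=H(G(x),\lambda(x))$, where $\lambda\colon C\to I$ has zero set $B$. Let $\tau>\omega$, and let $C\setminus B$ be the union of compact sets $C_\alpha$, $\alpha<\tau$. At step $\alpha$ we define finitely many new coordinates of $F$. The set $S$ of coordinates defined earlier has size less than $\tau$. Denote by $F_S\colon C\to I^S$ the map they form, and take $h\colon I^\tau\to I^\tau\setminus Z$ preserving them. By compactness there is a finite $S'\subset\tau\setminus S$ such that $h(I^\tau)$ and $Z$ have disjoint projections to $I^{S\cup S'}$. By Tietze's theorem, define the coordinates in $S'$ so that they agree with those of $G(x)$ for $x\in B$ and with those of $h(F_S(x),0)$ for $x\in C_\alpha$. This ensures $F(C_\alpha)\cap Z=\emptyset$. Coordinates that are never used are taken from $G$.
\end{proof}

\begin{lem}\label{L:ext}
Let the closure of $L\subset I^\tau$ be a $Z_\tau$-set. Let $B$ be closed in a compact space $C$, and let $f\colon B\to I^\tau$ be a map such that $E=f^{-1}(L)$ is compact and $k(C\setminus E)\le\tau$. Then $f$ has an extension $F\colon C\to I^\tau$ with $F^{-1}(L)=E$.
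\end{lem}

\begin{proof}
Take any extension $G$ of $f$ and a map $e\colon C\to I^\tau$ with $e^{-1}(0)=E$. Put $q=(G,e)$ and $B'=q^{-1}(q(B))$. Then $k(C\setminus B')\le\tau$. If $x\in B'\setminus E$, then $q(x)=q(b)$ for some $b\in B\setminus E$, so $G(x)\notin L$. Now apply Lemma \ref{L:rep} to $B'$.
\end{proof}

\section{Extension properties of the corona}\label{S:corona}

The following definition is modeled on the treatment of absolute extensors for non-normal spaces in \cite[Chapter 6]{chibook}.

\begin{defin}
We write $Y\in\Ae_p^*(X)$ if every admissible perfect map $A\to Y$, with $A$ closed in $X$, extends to a perfect map $X\to Y$.
\end{defin}

As in the definition of $\Ae_p$, the empty set $A$ is allowed. Clearly $Y\in\Ae_p^*(X)$ implies $Y\in\Ae_p(X)$, and for normal $X$ the two relations coincide.

\subsection{Locally compact spaces}

\begin{pro}\label{P:trace}
Let $X$ be locally compact with $k(X)\le\tau$, and let the closure of $L\subset I^\tau$ be a $Z_\tau$-set. For a closed set $A\subset X$ the following are equivalent:
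\begin{itemize}
\item[(i)] every map $\tr A\to L$ extends over $X^*$;
\item[(ii)] every admissible perfect map $A\to I^\tau\setminus L$ has a perfect extension over $X$.
\end{itemize}
\end{pro}

\begin{proof}
(i) $\Longrightarrow$ (ii). By (F1), an admissible perfect map extends to a map $f\colon\overline A\to I^\tau$ with $f^{-1}(L)=\tr A$. By (i), $f$ extends over the compact set $\overline A\cup X^*$ so that $X^*$ is sent into $L$. Lemma \ref{L:ext} gives a further extension $F\colon\beta X\to I^\tau$ with $F^{-1}(L)=X^*$. Then $F|X$ is perfect by (F1).

(ii) $\Longrightarrow$ (i). By Lemma \ref{L:ext}, a map $g\colon\tr A\to L$ extends to $f\colon\overline A\to I^\tau$ with $f^{-1}(L)=\tr A$. The perfect map $f|A\colon A\to I^\tau\setminus L$ is admissible: if $\tau=\omega$, then $X$ is normal, and if $\tau>\omega$, then $I^\tau\setminus L$ is $G_\delta$-dense in $I^\tau$ and (F2) applies. Extend $f|A$ to a perfect map on $X$, and then to $F\colon\beta X\to I^\tau$. We have $F|\overline A=f$ by density and $F(X^*)\subset L$ by (F1).
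\end{proof}

\begin{thm}\label{T:lc}
Let $\tau\ge\omega$ and let $L\subset I^\tau$ be a neighborhood extensor for compact spaces whose closure is a $Z_\tau$-set. For every locally compact space $X$ the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is a union of at most $\tau$ compact sets and $L\in\Ae(X^*)$;
\item[(b)] $I^\tau\setminus L\in\Ae^*_p(X)$.
\end{itemize}
If the regular closed subsets of $X$ are $C^*$-embedded, then $\Ae_p^*$ may be replaced by $\Ae_p$.
\end{thm}

\begin{proof}
(a) $\Longrightarrow$ (b) is immediate from Proposition \ref{P:trace}.

(b) $\Longrightarrow$ (a). Extending the empty map, we get $F\colon\beta X\to I^\tau$ with $F^{-1}(L)=X^*$. Hence $X$ is the preimage of the open set $I^\tau\setminus F(X^*)$, and $k(X)\le\tau$. Let $g\colon E\to L$ be a map, with $E$ closed in $X^*$. It extends over $\overline U$ for some open neighborhood $U$ of $E$ in $\beta X$. The set $A=\overline U\cap X$ is regular closed in $X$ and $\overline A=\overline U$. By Proposition \ref{P:trace}, $g$ extends over $X^*$.

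The second implication used (b) only for regular closed sets, which proves the last assertion.
\end{proof}

\begin{cor}
Let $X$ be locally compact with $k(X)\le\tau$, and let an Eilenberg-MacLane complex $K(G,n)$ be embedded in $I^\tau$ so that its closure is a $Z_\tau$-set. Then $\dim_GX^*\le n$ if and only if $I^\tau\setminus K(G,n)\in\Ae_p^*(X)$.
\end{cor}

The assumption that $L$ is a neighborhood extensor cannot be omitted. For $X=\mathbb N$ all traces are clopen, so (b) holds for every non-empty $L$. On the other hand, $\mathbb N^*$ contains a copy of $\beta\mathbb N$, and therefore a non-empty closed set $L$ which is not a retract of it \cite{simon}.

\subsection{Arbitrary spaces}\label{SS:all}

Let $P$ be a non-empty locally compact separable metrizable ANR. Put $O=P\times(0,1]$ and let $M=O\cup\{v\}$ be the one-point compactification of $O$. For compact $P$ this is the cone over $P$. Let $B$ consist of those points of $(I^\tau)^\tau$ which have at least one coordinate equal to $0\in I^\tau$. Define
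\[
Y_\tau(P)=\bigl(M\times(I^\tau)^\tau\bigr)\setminus(O\times B).
\]
For $\tau>\omega$ we have $\beta Y_\tau(P)=M\times(I^\tau)^\tau$ by (F2).

\begin{thm}\label{T:all}
Let $P$ be a non-empty locally compact separable metrizable ANR and let $\tau>\omega$. For every Tychonov space $X$ with $|\beta X|\le\tau$ the following are equivalent:
\begin{itemize}
\item[(a)] $X^*$ is Lindel\"of and $P\in\Ae(X^*)$;
\item[(b)] $Y_\tau(P)\in\Ae_p^*(X)$.
\end{itemize}
\end{thm}

\begin{proof}
We compare both conditions with the following one.
\begin{itemize}
\item[(c)] For each closed $A\subset X$, every map $f\colon\overline A\to M$ with $f(\tr A)\subset O$ extends to a map $F\colon\beta X\to M$ with $F(X^*)\subset O$.
\end{itemize}

(b) $\Longleftrightarrow$ (c). Every map $e\colon E\to(I^\tau)^\tau$, with $E$ closed in $\beta X$, has an extension $\tilde e$ over $\beta X$ such that
\begin{equation}\label{E:B}
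\tilde e^{-1}(B)\setminus E=X^*\setminus E.
\end{equation}
To see this, assign distinct indices $j<\tau$ to the points of $X^*\setminus E$. Extend the $j$th coordinate of $e$ by $0$ at the point with index $j$, if there is one. Then extend it over $\beta X$ without new zeros, using Lemma \ref{L:ext} with $L=\{0\}$.

By (F1), admissible perfect maps $A\to Y_\tau(P)$ are the restrictions of those maps $(f,e)$ on $\overline A$ for which the preimage of $O\times B$ is $\tr A$. Under (c), extend $f$ by (c) and $e$ by \eqref{E:B}. The preimage of $O\times B$ becomes $X^*$, which gives (b). Conversely, let $f$ be as in (c). By \eqref{E:B} with $E=\emptyset$, there is $e$ on $\beta X$ with $e^{-1}(B)=X^*$. Extend $(f,e)|A$ to a perfect map on $X$, and then over $\beta X$. The first coordinate is the required $F$.

(c) $\Longrightarrow$ (a). Let $W\supset X^*$ be open in $\beta X$. Apply (c) to the constant map $v$ on the compact set $\beta X\setminus W$. Then $F^{-1}(O)$ is $\sigma$-compact and lies between $X^*$ and $W$. Hence $X^*$ is Lindel\"of.

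Let $E$ be closed in $X^*$ and $g\colon E\to P$ a map. Take $V\supset E$ and $g'\colon V\to P$ from Lemma \ref{L:lind}. The sets $E$ and $X^*\setminus V$ are separated Lindel\"of subsets of $\beta X$, so they have disjoint neighborhoods. Thus there is an open $U\supset E$ with $\overline U\cap X^*\subset V$. Let $t\colon\beta X\to I$ have cozero set $V$, and define $f\colon\beta X\to M$ to be $(g',t)$ on $V$ and $v$ elsewhere. Condition (c), applied to $A=\overline U\cap X$, shows that $g'|E$ extends over $X^*$. By (F4), so does $g$.

(a) $\Longrightarrow$ (c). The set $S=f^{-1}(O)$ is $\sigma$-compact and is closed in the Lindel\"of space $R=S\cup X^*$. Write $f|S=(f_1,f_2)$. Extend $f_1$ over a closed neighborhood $N$ of $S$ in $R$. Since $R\setminus\operatorname{int}N$ is a closed subset of $X^*$, we can extend it further over $R$. Apply Lemma \ref{L:lind} to this extension to get $g'\colon V\to P$, and shrink the cozero set $V\supset R$ so that it misses $f^{-1}(v)$. Now $S=V\cap\overline A$ is closed in the $\sigma$-compact space $V$, and by (F4) we may assume $g'|S=f_1$. Extend $f_2$ to $t\colon V\to(0,1]$.

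It remains to secure continuity at the boundary of $V$. Let $\theta\colon M\to I$ have zero set $\{v\}$. Extend $\theta\circ f$ to a map $\theta'\colon\beta X\to I$ vanishing off $V$. Its zeros in $V$ form a $\sigma$-compact set disjoint from $\overline A$, so after increasing $\theta'$ we may assume that it is positive on $V$. The set
\[
H=\{x\in V:\theta(g'(x),t(x))\ge2\theta'(x)\}
\]
is closed in $V$ and misses $S$. Choose $\mu\colon V\to(0,1]$ with $\mu=1$ on $S$ and $\mu=\theta'$ on $H$. Put $F=(g',\mu t)$ on $V$ and $F=v$ elsewhere. Consider a compact set $P_0\times[\varepsilon,1]\subset O$, and let $\delta>0$ be the minimum of $\theta$ on it. Its preimage under $F$ is closed in $V$ and lies in $\{\theta'\ge\min(\varepsilon,\delta/2)\}$, so it is compact. Hence $F$ is continuous, and it is the required extension.
\end{proof}

\section{Traces of $C^*$-embedded sets}\label{S:ex}

By Proposition \ref{P:trace}, the relation $I^\tau\setminus L\in\Ae_p(X)$ sees only the traces of closed $C^*$-embedded sets. We now construct spaces with very few such traces. As in the classical Tychonov corkscrew, planks are used to identify points at infinity.

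\begin{pro}\label{P:three}
Let $K=I^\omega$, and let $S$ be either empty or a $2$-sphere lying in a proper face of $K$. There is a locally compact, countably compact space $X$ of weight at most $\cc$, with $k(X)=\omega_1$ and $X^*=K$, in which the traces of closed $C^*$-embedded sets are exactly $\emptyset$, $S$ and $K$.
\end{pro}

\begin{proof}
\emph{Step 1: construction.} Choose a set $Q=\{q_n:n\ge1\}$ of distinct points of $K$ such that each of the sets $\{q_{2n}\}$ and $\{q_{2n-1}\}$ is dense in $K$ and meets $S$ in a dense subset of $S$. Let $I_n=[0,\frac12]$ for even $n$ and $I_n=[\frac12,1]$ for odd $n$.

Let $\mathcal F$ be the family of non-empty closed subsets of $K$ without isolated points, other than $K$ and $S$. For $F\in\mathcal F$ put $M_F=S$ if $F\subset S$, and $M_F=K\setminus S$ otherwise. Then $F\cap M_F$ is an uncountable proper closed subset of $M_F$. No countable set separates $M_F$, so the boundary of $F\cap M_F$ in $M_F$ has cardinality $\cc$. Since $|\mathcal F|=\cc$, we can choose pairwise distinct points $p_F\notin Q$ in these boundaries. Let $N_F$ consist of $p_F$ and a sequence in $(Q\cap M_F)\setminus F$ converging to $p_F$. Choose a map $g_F\colon K\setminus\{p_F\}\to I$ which has no limit at $p_F$ along $F$. Consider the compact space
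\[
Y=\{(y,(t_F))\in K\times I^{\mathcal F}: t_F=g_F(y)\text{ whenever }y\notin N_F\}.
\]
Its fibers over $K$ are cubes. The fiber over $p_F$ is a segment, and the fibers over the remaining points of $K\setminus Q$ are singletons.

Let $\Delta$ be the set $\omega_1$ with the discrete topology. Let $\rho\colon\beta\Delta\to[0,\omega_1]$ extend the identity, and put $\Omega=\rho^{-1}[0,\omega_1)$. In the join $\beta\Delta*\beta\Delta$, where $[x,x',0]$ depends only on $x$ and $[x,x',1]$ only on $x'$, consider the subspace
\[
Z=\{[x,x',t]:x,x'\in\Omega,\ \rho(x)=\rho(x'),\ t\in I\}.
\]
Put $C=Y\times Z$. We have the projection $\varphi\colon C\to K$ and a perfect map $\rho\colon C\to[0,\omega_1)$, whose values we call \emph{levels}. Let $E_n\subset C\times C$ consist of the pairs
\[
\bigl((q_n,(t_F),[x,x',t]),\ (q_n,(t'_F),[x,x',t'])\bigr)
\]
such that $|t_F-t'_F|\le1/n$ for all $F$, $|t-t'|\le1/n$, and either $t=t'$ or $t,t'\in I_n$. Let $E$ be the union of the diagonal and all the $E_n$. Each $E_n$ is closed, and as $n\to\infty$ these sets accumulate only at the diagonal. So $E$ is closed, and it is a perfect preimage of $[0,\omega_1)$.

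The space $X$ is obtained by attaching
\[
\{(c,c',\beta)\in E\times[0,\omega_1]:\beta\ge\rho(c)\}
\]
to $C$ by means of $(c,c',\rho(c))\mapsto c$ and $(c,c',\omega_1)\mapsto c'$. Thus each pair in $E$ is connected by a \emph{bridge} $[\rho(c),\omega_1]$. Extend $\varphi$ and $\rho$ so that they are constant on bridges. Over each clopen segment $[0,\alpha]$ of levels, $X$ is an adjunction space of compact spaces of weight at most $\cc$. Hence $X$ is a locally compact Hausdorff space of weight at most $\cc$, and $(\varphi,\rho)\colon X\to K\times[0,\omega_1)$ is a perfect surjection. In particular, $X$ is countably compact and $k(X)=\omega_1$. Below, ``eventually'' means ``on all sufficiently high levels''.

\emph{Step 2: if $K'$ is $K$ or $S$, then each map $h\colon\varphi^{-1}(K')\to\mathbb R$ eventually equals $g\circ\varphi$ for a map $g\colon K'\to\mathbb R$.} Let $E'$ be the part of $E$ over $K'$. By (F3), the function $(c,c',\beta)\mapsto h(c,c',\max\{\beta,\rho(c)\})$ defines a map of $[0,\omega_1]$ into the Banach space $C(\beta E')$. Such a map is constant on some $[\alpha_0,\omega_1]$. Therefore $h$ is constant on every bridge of level at least $\alpha_0$. We consider only these levels.

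Fix $z\in Z$. By the definition of $E_n$, the function $h(\cdot,z)$ is constant on the fiber of $Y$ over each $q_n\in K'$. Suppose that $p_F\in K'$, so that $N_F\subset K'$. For $s\in I$ and $q\in N_F$, consider the point of $Y$ over $q$ with $t_F=s$ and $t_G=g_G(q)$ for $G\ne F$. It depends continuously on $q$, since $p_G\notin N_F$. So $h(\cdot,z)$ is constant on the fiber over $p_F$ too. Hence on $C$ the function $h$ depends only on $(y,z)\in K'\times Z$, and does so continuously.

For $y=q_n$, the function $t\mapsto h(y,[x,x',t])$ is constant on $I_n$. By density, it is constant on both halves of $I$ for every $y\in K'$. Any two points of $Z$ on the same level are joined by a finite chain of such segments. Thus $h$ factors through the quotient map $(\varphi,\rho)$. The resulting map $[\alpha_0,\omega_1)\to C(K')$ is eventually constant, which completes Step 2.

It follows that $\beta\varphi$ identifies $X^*$ with $K$, and that $\varphi^{-1}(S)$ is $C^*$-embedded with trace $S$.

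\emph{Step 3: there are no other traces.} Let $A$ be closed and $C^*$-embedded, and let $F=\tr A$. For each open $U\supset F$ the set $A\setminus\varphi^{-1}(U)$ is compact. Since $F$ is a $G_\delta$-set, after removing a compact open part of $A$ we may assume $\varphi(A)\subset F$. By countable compactness, $\varphi|A$ takes each value $y\in F$ on arbitrarily high levels.

Suppose that $F\in\mathcal F$. Since $F\cap N_F\cap Q=\emptyset$, the coordinate $t_F$ has the same value at both ends of each bridge over $F$. So it extends to a map on $\varphi^{-1}(F)$ which is constant on bridges. Its restriction to $A$ extends over $X$, and hence eventually equals $g\circ\varphi$ for some $g\in C(K)$. Then $g=g_F$ on $F\setminus\{p_F\}$, contrary to the choice of $g_F$.

Suppose that $F$ has an isolated point $y$. Then $A_y=A\cap\varphi^{-1}(y)$ is clopen in $A$ and non-compact, and by Step 2 every real-valued map on $A_y$ is eventually constant. Choose $\theta\colon I\to I$ with $\theta(0)=0$ and $\theta(1)=1$, constant on $I_n$ if $y=q_n$. For each $\chi\in C(\beta\Delta)$ the functions
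\[
\theta(t),\qquad(1-\theta(t))\chi(x),\qquad\theta(t)\chi(x')
\]
are well defined on $Z$, and give maps on $\varphi^{-1}(y)$ which are constant on bridges. All of them are eventually constant on $A_y$. At least one of $\theta(t)$ and $1-\theta(t)$ has a non-zero eventual value. We thus obtain a set $W\subset\Omega$, with $\rho(W)$ unbounded, on which every $\chi\in C(\beta\Delta)$ is eventually constant.

This is impossible. Choose $x_\xi\in W$ and ordinals $\gamma_\xi<\rho(x_\xi)$, for $\xi<\omega_1$, so that the intervals $(\gamma_\xi,\rho(x_\xi)]$ are pairwise disjoint. The $\xi$th interval belongs to the ultrafilter $x_\xi$. The characteristic function of the union of the intervals with even $\xi$ extends to a function $\chi$ which is not eventually constant on $W$.

Hence $F$ is $\emptyset$, $S$ or $K$.
\end{proof}

\begin{thm}\label{T:ex}
There is a locally compact, countably compact space $X$, covered by $\omega_1$ compact sets, such that $X^*$ is the Hilbert cube and $I^\tau\setminus L\in\Ae_p(X)$ for every $\tau>\omega$ and every non-empty $L\subset I^\tau$ whose closure is a $Z_\tau$-set.
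\end{thm}

\begin{proof}
Take $S=\emptyset$ in Proposition \ref{P:three} and apply Proposition \ref{P:trace}.
\end{proof}

Let $L$ be a compact ANR and $N$ a compact space, both $Z_\tau$-sets in $I^\tau$. Suppose that $N\in\Ae([L])$, that is, $L\in\Ae(C)$ implies $N\in\Ae(C)$ for compact spaces $C$. The implication (i) $\Longrightarrow$ (ii) of \cite[Theorem 4.4]{chi} asserts that then
\begin{equation}\label{E:44}
I^\tau\setminus L\in\Ae_p(X)\ \Longrightarrow\ I^\tau\setminus N\in\Ae_p(X)
\end{equation}
for all locally compact $X$ of weight at most $\tau$. Its proof applies \eqref{E:chi} without the assumption on regular closed sets.

\begin{cor}\label{C:44}
For $\tau\ge\cc$, implication \eqref{E:44} fails with $L=S^0$ and $N=S^2$. With $\Ae_p^*$ in place of $\Ae_p$, it holds for all $L$ and $N$ as above.
\end{cor}

\begin{proof}
Clearly $S^2\in\Ae([S^0])$. Take $X$ from Proposition \ref{P:three} with $S$ a sphere. Every map of $S$ into $S^0$ extends over $K$, but the identity of $S$ does not. Proposition \ref{P:trace} gives the first assertion. For the second, apply Theorem \ref{T:lc} to $L$ and then Proposition \ref{P:trace} to $N$.
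\end{proof}

\section{Non-existence of a testing space}\label{S:bd}

A closed set with compact boundary is always $C^*$-embedded: extend the given function from the boundary, and paste. This section is devoted to the following statement.

\begin{thm}\label{T:bd}
Every non-empty metrizable compactum $K$ is the corona of a zero-dimensional locally compact space $X$ of weight at most $\cc$ in which a closed set is $C^*$-embedded if and only if its boundary is compact.
\end{thm}

Two known ideas enter the construction. Unwanted functions are destroyed by gluing members of an almost disjoint family, as in the work of Mr\'owka \cite{mrowka} and Terasawa \cite{terasawa} on the coronas of $\Psi$-spaces. The members of the family are placed at distinct nodes of a splitting tree, as in constructions of completely separable almost disjoint families \cite{bs}, \cite{shelah}. We work over a space of sequences of countable ordinals instead of $\mathbb N$, and this makes assumptions on cardinal invariants unnecessary.

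\subsection{A tree space}

Let $D$ be the set of non-empty sequences $x$ of countable ordinals, of length at most $\omega$, with $x(0)<\omega$. The finite sequences are called \emph{nodes} and form a set $T$. The \emph{cone} $[t]$ of a node $t$ is the set of all $x\in D$ extending $t$, including $t$ itself. Give $D$ the topology generated by the cones and their complements. Identifying a sequence with its set of initial segments turns each cone into a closed subset of $2^T$, so cones are compact. Every non-empty open set contains a cone, and $T$ is dense.

A sequence of sets \emph{converges} to a point if each neighborhood of the point contains almost all of them. Sets lying in distinct cones $[t\cat\lambda]$ converge to $t$. Put $D_m=\{x:x(0)<m\}$, and call a set \emph{bounded} if it lies in one of these compact open sets. The expressions ``almost contained'' and ``almost disjoint'' are understood modulo bounded sets.

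A set $E\subset D$ is \emph{thin} if only countably many ordinals occur as entries of its points. A non-empty compact set is \emph{thick} if none of its non-empty relatively open subsets is thin. Cones are thick. A node $r$ is a \emph{branching node} of $E$ if $[r\cat\lambda]$ meets $E$ for uncountably many $\lambda$. A closed set contains its branching nodes. If $E\cap[t]$ is not thin, then $[t]$ contains a branching node of $E$, since otherwise the points of $E\cap[t]$ would have only countably many finite initial segments.

For $\omega\le\mu<\nu<\omega_1$, divide the points having an entry $\ge\mu$ into two sets, according to whether the first such entry is $<\nu$ or $\ge\nu$. Enumerate the resulting pairs as $(G_\alpha^0,G_\alpha^1)$, $\alpha<\omega_1$, and put $H_\alpha=G^0_\alpha\cup G^1_\alpha$. Each $G_\alpha^i$ is a union of cones and contains no node of length one. Moreover:
\begin{itemize}
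\item[(G1)] A thin set misses some $H_\alpha$, and a non-thin set meets every $H_\alpha$.
\item[(G2)] Given countably many non-thin sets, there are uncountably many $\alpha$ such that each of these sets meets both $G^0_\alpha$ and $G^1_\alpha$.
\end{itemize}
For (G2), choose a branching node of each set. Take $\mu$ above all entries of these nodes, and then any sufficiently large $\nu$.

Finally, fix a metric on $K$ and a sequence $(k_n)$ in $K$ which has every point of $K$ as a cluster point. Define $\varphi\colon D\to K$ by $\varphi(x)=k_{x(0)}$.

\subsection{The construction}

A \emph{string} is a sequence $u=(u_n)$ of nodes with $u_n(0)\to\infty$, together with an \emph{address} $s\in2^\gamma$, $\gamma<\omega_1$, such that the clopen set $[u]=\bigcup_n[u_n]$ is almost contained in $G_\alpha^{s(\alpha)}$ for each $\alpha<\gamma$. If $u$ and $w$ have incomparable addresses, then $[u]$ and $[w]$ are almost disjoint. A \emph{link with limit} $p\in K$ is a pair $(u,v)$ of strings with distinct addresses of the same length, such that $\varphi(u_n)\to p$ and $\varphi(v_n)\to p$.

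Each link we choose will be declared either a \emph{joint} or a \emph{gate}. Joints will be the new points of $X$, and gates will restrict the later choices. A set $E\subset D$ \emph{respects} a gate $(u,v)$ if
\[
E\cap[u]=\emptyset\quad\text{or}\quad E\subset[u]\cup[v].
\]
A link $(u,v)$ is \emph{acceptable} at a given stage if it satisfies the following conditions.
\begin{itemize}
\item[(L1)] Neither of its addresses is an initial segment, proper or not, of an earlier address.
\item[(L2)] For each earlier string $w$, each of $[u]$ and $[v]$ is either almost contained in $[w]$ or almost disjoint from it, and contains only finitely many of the nodes $w_n$.
\item[(L3)] For each earlier joint $(u',v')$, the sets $[u]\cup[v]$ and $[u']\cup[v']$ are almost disjoint.
\item[(L4)] Each earlier gate is respected by $([u]\cup[v])\setminus D_m$ for some $m$.
\end{itemize}

A \emph{task} consists of a countable set $R\subset T\times T$, a point $p\in K$, and one of the words ``joint'' and ``gate''. List the tasks in a sequence of length $\cc$ so that each occurs cofinally often. At stage $\xi<\cc$ consider the $\xi$th task. If there is an acceptable link with limit $p$ and with all $(u_n,v_n)$ in $R$, choose one and declare it a joint or a gate, as the task prescribes. Otherwise do nothing. By (L1), no address is used twice.

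Let $J$ be the set of joints and put $X=D\cup J$. The set $D$ is open in $X$, and a joint $a=(u,v)$ has the basic neighborhoods $N_a\setminus D_m$, where $N_a=\{a\}\cup[u]\cup[v]$. By (L3), $X$ is Hausdorff. The sets $N_a$ are compact, so $X$ is locally compact and zero-dimensional, of weight at most $\cc$. Sending each joint to its limit extends $\varphi$ continuously over $X$. Conditions (L2)--(L4) give the following.
\begin{itemize}
\item[(X1)] For each gate, every point of $X$ has a neighborhood whose intersection with $D$ respects that gate.
\item[(X2)] If $(u,v)$ is a gate, then the sequences $(u_n)$ and $(v_n)$ eventually leave every compact subset of $X$, and are eventually outside $[w]$ for every later string $w$.
\end{itemize}

The next lemma is our only source of joints and gates.

\begin{lem}\label{L:main}
Let $p\in K$ and let $(W_i,W_i')$, $i\in\Lambda$, be a countable family of pairs of thick sets. Suppose that for every compact $C\subset X$, every neighborhood $U$ of $p$ in $K$ and every finite set of gates, there is $i$ such that $W_i\cup W'_i$ misses $C$, lies in $\varphi^{-1}(U)$ and respects these gates. Then at arbitrarily late stages joints, and also gates, $(u,v)$ with limit $p$ are chosen such that each $(u_n,v_n)$ belongs to some $W_i\times W_i'$.
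\end{lem}

\begin{proof}
Let $\UU$ be an ultrafilter on $\Lambda$ containing all the sets of indices described in the hypothesis. For a finite partial function $q$ from $\omega_1$ to $2$, let $G(q)$ be the intersection of the sets $G_\alpha^{q(\alpha)}$, with $G(\emptyset)=D$. Call $q$ \emph{good} if $\{i:W_i\cap G(q)\ne\emptyset\}\in\UU$. Let $\Sigma$ consist of those $\sigma\in2^{\omega_1}$ all of whose finite restrictions are good.

By thickness and (G1), a good function has a good extension defined at any given $\alpha$. By compactness, any partial function whose finite restrictions are good extends to a member of $\Sigma$. In particular, $\Sigma\ne\emptyset$. Given $\sigma\in\Sigma$ and $\delta<\omega_1$, apply (G2) to the non-empty sets $W_i\cap G(q)$ with $q\subset\sigma|\delta$. We get $\alpha\ge\delta$ such that both extensions of $\sigma|\delta$ to $\delta\cup\{\alpha\}$ extend to members of $\Sigma$. Iterating this along a binary tree, we find $\gamma<\omega_1$ such that $\Sigma|\gamma=\{\sigma|\gamma:\sigma\in\Sigma\}$ has cardinality $\cc$. Define $\Sigma'$ in the same way from the sets $W_i'$, and increase $\gamma$ so that $\Sigma'|\gamma$ also has cardinality $\cc$.

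For each $i$ and each finite partial function $q$ from $\gamma$ to $2$ with $W_i\cap G(q)\neq\emptyset$, choose a branching node $r=r(i,q)$ of $W_i$ with $[r]\subset G(q)$. Then choose nodes $r^j\in W_i$, $j<\omega$, lying in distinct cones $[r\cat\lambda]$. This is possible because each cone meeting $W_i$ contains a branching node of $W_i$. Let $M_i$ be the countable set of all nodes $r^j$ so chosen for $i$. Define $M_i'\subset W_i'$ similarly, and put $R=\bigcup_iM_i\times M_i'$. It suffices to find, at an arbitrary stage $\xi$, an acceptable link with limit $p$ whose pairs of nodes lie in $R$.

Fewer than $\cc$ addresses were used before $\xi$, so there are distinct $s\in\Sigma|\gamma$ and $s'\in\Sigma'|\gamma$ satisfying (L1). Call an earlier link \emph{relevant} if one of its addresses is an initial segment of $s$ or of $s'$. The addresses of the other earlier links are incomparable with $s$ and $s'$, so (L2)--(L4) will hold for them automatically. There are only countably many relevant links. Write their set as an increasing union of finite sets $\mathcal L_n$, and write $\gamma$ as an increasing union of finite sets $\Gamma_n$.

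For each $n\ge1$, using $\UU$, choose $i$ such that:
\begin{itemize}
\item $W_i$ meets $G(s|\Gamma_n)$ and $W_i'$ meets $G(s'|\Gamma_n)$;
\item $W_i\cup W_i'$ misses $D_n$ and $N_a$ for all joints $a\in\mathcal L_n$, and respects all gates in $\mathcal L_n$;
\item $\varphi(W_i\cup W_i')$ lies within $1/n$ of $p$.
\end{itemize}
Let $r=r(i,s|\Gamma_n)$. The cones $[r^j]$ are pairwise disjoint and converge to $r$. Hence, for large $j$ and every string $w$ of a link in $\mathcal L_n$, the cone $[r^j]$ is contained in $[w]$ or disjoint from it, and contains none of the nodes $w_m$. Let $u_n$ be such an $r^j$. Choose $v_n\in M_i'$ in the same way, using $s'$.

Then $(u,v)$ is a link with addresses $s,s'$ and limit $p$. Passing to a diagonal subsequence of the pairs $(u_n,v_n)$, we obtain (L2). For large $n$ the set $\{u_n,v_n\}$ misses $N_a$ for any given relevant joint $a$, and respects any given relevant gate. Together with (L2), this yields (L3) and (L4).
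\end{proof}

From now on, strings are those chosen in the construction, and relative compactness refers to $X$.

\begin{lem}\label{L:thin}
\begin{itemize}
\item[(i)] If $E\subset X$ is not relatively compact, then some countable subset of $E$ is not relatively compact.
\item[(ii)] Let $\UU$ be an ultrafilter on $D$ which contains a thin set and no relatively compact set. Then $\UU$ contains a decreasing sequence of locally closed sets $F_n$ such that each compact subset of $X$ misses some $F_n$ and, for each string $w$, some $F_n$ is contained in $[w]$ or disjoint from it.
\end{itemize}
\end{lem}

\begin{proof}
(i). If the closure of $E$ contains infinitely many joints, then so does the closure of a countable subset of $E$, because joints have countable bases. Otherwise remove from $E$ the sets $N_a$ for the finitely many joints $a$ in its closure. What remains is an unbounded subset of $D$, and a sequence in it with $x_n(0)\to\infty$ has no cluster point in $X$.

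(ii). By (G1) there is a least $\gamma$ with $H_\gamma\notin\UU$. Define $s\in2^\gamma$ by $G_\alpha^{s(\alpha)}\in\UU$. Consider the following countably many members of $\UU$: the sets $D\setminus D_m$, the set $D\setminus H_\gamma$, the sets $G_\alpha^{s(\alpha)}$, and one of $[w]$, $D\setminus[w]$ for each string $w$ whose address is an initial segment of $s$. Let $F_n$ be the intersection of the first $n$ of them.

The address of any other string $w$ is incomparable with $s$ or properly extends it. So $[w]$ is almost disjoint from some $G_\alpha^{s(\alpha)}$ or from $D\setminus H_\gamma$, and it misses some $F_n$. If $w$ is a string of a joint, then $[w]\notin\UU$, so in all cases $[w]$ misses some $F_n$. Finally, each compact set is covered by some $D_m$ and finitely many sets $N_a$.
\end{proof}

\subsection{The corona}

Let $bX$ be the closure of the graph of $\varphi$ in $(X\cup\{\infty\})\times K$, where $X\cup\{\infty\}$ is the one-point compactification. Each $[w]$ is almost contained in $H_0$, so each compact subset of $X$ contains only finitely many nodes of length one. By the choice of $(k_n)$, the remainder of $bX$ is $\{\infty\}\times K$. We identify it with $K$.

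\begin{pro}\label{P:beta}
$bX=\beta X$.
\end{pro}

\begin{proof}
Fix a map $h\colon X\to I$ and a point $p\in K$. We must show that $h$ has only one cluster value at $p$.

\emph{Claim. Let $(x_n)$ and $(y_n)$ be sequences of nodes converging to $p$ in $bX$. If each gate is respected by $\{x_n,y_n\}$ for almost all $n$, then $h(x_n)-h(y_n)\to0$.}

Suppose that $|h(x_n)-h(y_n)|>\varepsilon>0$ for infinitely many $n$. Consider those pairs of cones $([x_n\cat j],[y_n\cat j])$, with $n,j<\omega$, such that $|h(x)-h(y)|>\varepsilon$ for all $x$ in the first cone and $y$ in the second. This family satisfies the hypothesis of Lemma \ref{L:main}: first choose a suitable large $n$, and then a large $j$. So there is a joint $a=(u,v)$ with $|h(u_m)-h(v_m)|>\varepsilon$ for all $m$. Since $u_m\to a$ and $v_m\to a$, this is a contradiction. The claim is proved.

Call a sequence of nodes \emph{free} if it converges to $p$ in $bX$ and, for each string $w$, is eventually inside or eventually outside $[w]$. Its \emph{type} is the set of stages $\zeta$ at which a gate $(u^\zeta,v^\zeta)$ was chosen such that the sequence is eventually inside $[u^\zeta]$. The Claim applies to any two free sequences of the same type $\Theta$, and to their subsequences. Hence $h$ converges along all of them to one number $\lambda(\Theta)$. Nodes of length one provide a free sequence of type $\emptyset$.

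Let $\UU$ be an ultrafilter on $D$ which converges to $p$ in $bX$ and contains a countable set of nodes. Take the sets $F_n$ of Lemma \ref{L:thin}(ii), and choose nodes $x_n\in F_n$ with $\varphi(x_n)\to p$ and $h(x_n)\to\lim_{\UU}h$. This is a free sequence, and therefore
\begin{equation}\label{E:ult}
\lim\nolimits_{\UU}h=\lambda\bigl(\{\zeta:[u^\zeta]\in\UU\}\bigr).
\end{equation}
Every cluster value $c$ of $h$ at $p$ arises in this way. Indeed, the set of nodes $x$ with $\varphi(x)$ within $1/m$ of $p$ and $|h(x)-c|<1/m$ is not relatively compact. By Lemma \ref{L:thin}(i), it has a countable subset $M_m$ which is not relatively compact. Take $\UU$ containing all sets $\bigcup_{k\ge m}M_k\setminus C$, with $C\subset X$ compact.

It remains to show that $\lambda(\Theta)=\lambda(\emptyset)$ for every type $\Theta$ of a free sequence. We use induction on the least ordinal $\delta$ with $\Theta\subset\delta$. Let $(x_n)$ be free of type $\Theta\neq\emptyset$, and let $\zeta\in\Theta$. The gate $(u^\zeta,v^\zeta)$ has limit $p$, and by (L2) and (X2) both $u^\zeta$ and $v^\zeta$ are free. The type of $u^\zeta$ is $\Theta\cap(\zeta+1)$, and the type of $v^\zeta$ is contained in $\zeta<\delta$. The Claim applies to these two sequences, by (L4) for earlier gates and by (X2) for later ones. So the inductive hypothesis gives
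\[
\lambda(\Theta\cap(\zeta+1))=\lambda(\emptyset)\qquad(\zeta\in\Theta).
\]
If $\Theta$ has a largest element, we are done.

Otherwise, note that $\Theta$ is countable. Indeed, the addresses of the strings $u^\zeta$, $\zeta\in\Theta$, are distinct and pairwise comparable, and they have length at most $\alpha$ if $H_\alpha$ contains none of the $x_n$. Choose an increasing sequence $(\zeta_k)$ cofinal in $\Theta$ and a free ultrafilter $\mathcal V$ on $\omega$, and put
\[
\UU=\bigl\{E\subset D:\{k:\{n:u_n^{\zeta_k}\in E\}\in\mathcal V\}\in\mathcal V\bigr\}.
\]
This ultrafilter converges to $p$, and $\lim_\UU h=\lambda(\emptyset)$. It contains $[u^\zeta]$ exactly when $\zeta\in\Theta$. By \eqref{E:ult}, $\lambda(\Theta)=\lambda(\emptyset)$.
\end{proof}

\subsection{Closed $C^*$-embedded sets}

\begin{proof}[Proof of Theorem \ref{T:bd}]
By Proposition \ref{P:beta}, $X^*=K$. Suppose that $A\subset X$ is closed and $C^*$-embedded, and that its boundary $\partial A$ is not compact. The corona of $A$ lies in $K$ and so contains no copy of $\mathbb N^*$. Hence $A$ is pseudocompact.

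\emph{Step 1: the union of all thin relatively open subsets of $A\cap D$ is relatively compact.} Otherwise, by Lemma \ref{L:thin}(i), countably many of them have a union $O$ which is not relatively compact. The set $O$ is thin and open in $A$. Let $\UU$ be an ultrafilter on $D$ containing all dense open subsets of $O$ and all sets $O\setminus C$, with $C\subset X$ compact. Take the sets $F_n$ of Lemma \ref{L:thin}(ii). Each $F_n\cap O$ belongs to $\UU$, so it is not nowhere dense in $O$. Being locally closed, it has non-empty interior in $O$. These interiors form a locally finite sequence of non-empty open subsets of $A$, contrary to pseudocompactness.

The set $J$ is closed and discrete, so only finitely many joints are isolated points of $A$. Let $C_0\subset X$ be a compact set containing these joints and the union from Step 1. Then $A\cap[t]$ is thick whenever $[t]$ meets $A$ and misses $C_0$. Since singletons are thin, each $b\in\partial A\setminus C_0$ lies in the closure of $(A\cap D)\setminus\{b\}$. It also lies in the closure of $D\setminus A$.

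\emph{Step 2: gates across the boundary.} If $b\in X$ lies in the closure of a set $E\subset D\setminus\{b\}$, then some sequence of cones meeting $E$ converges to $b$. One uses cones $[b|n]$ if $b$ is an infinite sequence, cones $[b\cat\lambda]$ if $b$ is a node, and cones $[u_n]$ or $[v_n]$ if $b=(u,v)$ is a joint.

By Lemma \ref{L:thin}(i), choose a countable set $B\subset\partial A\setminus C_0$ which is not relatively compact, and a point $p\in\overline B\cap K$. By the preceding remarks, for each $b\in B$ there are thick sets $W_{b,j}\subset A$ and cones $W'_{b,j}\subset D\setminus A$ which converge to $b$ as $j\to\infty$. These pairs satisfy the hypothesis of Lemma \ref{L:main}. Indeed, given a compact $C$, an open $U\ni p$ and finitely many gates, choose $b\in B\cap\varphi^{-1}(U)\setminus C$, and then use (X1) to choose a large $j$. We obtain a gate $(u,v)$ and a later gate $(u',v')$, both with limit $p$, such that
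\[
u_n,u'_n\in A\ \text{ for all }n,\qquad[v']\cap A=\emptyset .
\]

\emph{Step 3: a function that does not extend.} Let $A'=A\cap\operatorname{cl}_X[u']$. We claim that $A'$ is open in $A$. This is clear at points of $D$. If $a\in A'$ is a joint, then by (X1) it has a basic neighborhood $N$ such that $N\cap D$ respects $(u',v')$. As $N$ meets $[u']$, we have $N\cap D\subset[u']\cup[v']$. Hence $N\cap A\subset\{a\}\cup[u']$, and so $N\cap A\subset A'$.

Thus the characteristic function of $A'$ is continuous on $A$. It equals $1$ at all $u_n'$ and, by (X2), it equals $0$ at almost all $u_n$. Both sequences converge to $p$ in $\beta X$. So $A$ is not $C^*$-embedded, a contradiction.
\end{proof}

\begin{cor}\label{C:none}
Let $L$ be a non-empty space with $L\notin\Ae(I^\omega)$, for example a non-contractible complex. There is no space $Y$ such that
\[
L\in\Ae(Z^*)\iff Y\in\Ae_p(Z)
\]
holds for all locally compact spaces $Z$ of weight at most $\cc$.
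\end{cor}

\begin{proof}
Suppose that $Y$ exists. Then $Y\in\Ae_p(Z)$ whenever $Z$ is locally compact of weight at most $\cc$ and $Z^*$ has at most one point. Take $X$ from Theorem \ref{T:bd} with $K=I^\omega$. Embedding its one-point compactification in $I^\cc$, we realize $X$ as a closed subset of some $I^\cc\setminus\{z\}$. By (F2), the latter space has a one-point corona. Hence there is a perfect map $g\colon X\to Y$.

Let $f\colon A\to Y$ be a perfect map on a closed $C^*$-embedded subset of $X$. Choose a compact open set $C\supset\partial A$. Then $A\setminus C$ is clopen in $X$. Since $X^*$ is connected, after enlarging $C$ we have either $A\subset C$ or $X\setminus C\subset A$. Extend $f|(A\cap C)$ over $C$, using $Y\in\Ae_p(C)$. On $X\setminus C$ use $g$ in the first case and $f$ in the second. This is a perfect extension of $f$. Thus $Y\in\Ae_p(X)$, although $L\notin\Ae(X^*)$.
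\end{proof}

\end{document}
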